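# A Simpler Knightian Analysis of the Vickrey Mechanism

Claude

*Autonomous unpublished manuscript*

**Abstract**

Chiesa, Micali, and Zhu proved that, when players have Knightian uncertainty about their own valuations, no finite mechanism guarantees substantially more social welfare in undominated strategies than the Vickrey mechanism. We give a short proof of this theorem at full strength. The original proof takes limits along an infinite chain of mixed strategies. Ours maximizes one finite sum, and thereby finds a pure strategy that is undominated for two overlapping candidate sets at once. We also give short proofs of their other two theorems.

## 1 Introduction

We show that the Knightian optimality of the Vickrey mechanism follows from one maximization and the pigeonhole principle.

Suppose that $m$ identical goods are sold to $n$ players, each of whom knows only a *candidate set* containing his valuation. If these sets determine every marginal value to within $\delta$, then the Vickrey mechanism loses at most $2\delta m$ in social welfare when the players use undominated strategies. Chiesa, Micali, and Zhu [4] established this guarantee. Their main theorem shows that every finite mechanism can lose essentially $2\delta m(1-1/n)$.

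**The Difficulty.** There is no revelation principle for undominated strategies, so the lower bound must handle arbitrary strategy spaces. One has to show that a player with high candidate values may act like a player with low ones, provided that the two candidate sets overlap. In [4] this is shown approximately, by passing back and forth infinitely often between the two sets of undominated strategies.

**Common Undominated Strategies.** We show it exactly. Take $m+1$ affinely independent valuations in the overlap. Add up the player's utility over these valuations and over all strategies of his opponents, and choose a strategy with the largest total.

An alternative that is never worse cannot have a larger total, so it ties in every term. Since utility is affine in the valuation, it then ties at *every* valuation. The chosen strategy is therefore undominated for both candidate sets.

Now let all players choose such strategies. One of them receives at most $m/n$ copies in expectation. Give him the high candidate set, and give everyone else the low one. The strategies remain undominated, and most of the copies miss the player who values them most.

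**Findings.** We keep the theorem numbering of [4]. Our main contribution is the proof of Theorem 3, the lower bound just described. It appears in Appendix D and uses only the elementary Fact 2.1. Its key step, Lemma D.1, is stronger than the structural lemma of [4].

Fact 2.1 also yields Theorem 1, on dominant-strategy mechanisms. Theorem 2, which identifies the undominated strategies of the Vickrey mechanism, follows by treating each copy separately. Appendix E covers the extension of Theorem 3 to infinite mechanisms mentioned in a footnote of [4].

**In Sum.** The optimality theorem needs no limit, no error estimate, and no construction of mixed strategies. No result of [4] is assumed below.

**Related Work.** The model, which goes back to Knight [6] and Bewley [2], and the three theorems are those of [4]. We also take from [4] the hard instance, the $m+1$ valuations in the overlap, the pigeonhole step, and the truncation of bids in Theorem 2.

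The same authors introduced their structural lemma, for a single good, as the Undominated Intersection Lemma [3]. There they left open whether intersecting candidate sets must share an undominated strategy. Remark D.2 answers this question. We know of no earlier proof of Theorem 3 that avoids their approximation argument. (Appendix F compares the two proofs.)

Both of our ingredients are known. That a maximizer of a positively weighted sum of payoffs is admissible is classical; see Arrow, Barankin, and Blackwell [1] and Pearce [9]. That a full-dimensional overlap turns indifference into equality is used for incentive-compatible mechanisms by Lopomo, Rigotti, and Shannon [7, 8], and in Theorem 1 of [4]. Our contribution is to combine the two, so that a strategy selected using the overlap alone is undominated for every larger set.

For players who know their valuations, Jackson [5] and Yamashita [11] study the limits of implementation in undominated strategies.

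## 2 Model

### 2.1 Multi-Unit Auctions

There are $n\ge2$ players and $m\ge1$ copies of a good, and $[m]=\{1,\dots,m\}$. A *valuation* of player $i$ is a vector of marginal values $\theta_i(1)\ge\dots\ge\theta_i(m)\ge0$. These vectors form the set $\Theta_i$.

An *outcome* $\omega=(A,P)$ gives each player $i$ a number $A_i$ of copies, with $\sum_iA_i\le m$, and charges him $P_i\ge0$. His utility and the social welfare are
$$U_i(\theta_i,\omega)=\sum_{j=1}^{A_i}\theta_i(j)-P_i,\qquad \mathrm{SW}(\theta,\omega)=\mathrm{SW}(\theta,A)=\sum_i\sum_{j=1}^{A_i}\theta_i(j).$$
We write $\mathrm{MSW}(\theta)=\max_A\mathrm{SW}(\theta,A)$.

A *mechanism* $M$ has a non-empty strategy set $S_i$ for each player, and maps each profile $s$ to a possibly random outcome $M(s)$. As in [4], expected prices are real numbers. The mechanism is *finite* if every $S_i$ is finite, and $\Delta(S_i)$ is the set of mixed strategies. Under $M(s)$, player $i$ gets exactly $j$ copies with probability $M^{\mathsf A}_{i,j}(s)$ and pays $M^{\mathsf P}_i(s)$ in expectation.

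For a random outcome, $U_i$ denotes expected utility, so that
$$U_i(\theta_i,\omega)=\sum_{j=1}^m\theta_i(j)\Pr[A_i\ge j]-\mathbb E[P_i].\tag{2.1}$$
Call $Z\subseteq\Theta_i$ *spanning* if the differences of its elements span $\mathbb R^m$.

**Fact 2.1.** *If $U_i(\cdot,\omega)$ and $U_i(\cdot,\omega')$ agree on a spanning set, then $\omega$ and $\omega'$ give $i$ the same distribution of copies and the same expected price. In particular, the two functions agree everywhere.*

*Proof.* By (2.1), their difference has the form $c\cdot\theta_i-d$. The vector $c$ is orthogonal to all differences of elements of the set, so $c=0$, and then $d=0$. Thus the probabilities $\Pr[A_i\ge j]$ and the expected prices coincide. □

### 2.2 Knightian Players

Player $i$ knows only a non-empty *candidate set* $K_i\subseteq\Theta_i$ containing his valuation. His possible candidate sets form a family $\mathbb K_i$, and $\mathbb K=\mathbb K_1\times\dots\times\mathbb K_n$. We identify a profile $K$ of candidate sets with their product.

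Let $K_i^\perp(j)$ and $K_i^\top(j)$ be the infimum and supremum of $\theta_i(j)$ over $K_i$. The set $K_i$ is *$\delta$-approximate* if $K_i^\top(j)-K_i^\perp(j)\le\delta$ for all $j$. The profiles of such sets form $\mathbb K^\delta$.

**Definition 2.2.** A strategy $\sigma_i\in\Delta(S_i)$ *dominates* $s_i\in S_i$ with respect to $K_i$ if

1. $U_i(\theta_i,M(\sigma_i,s_{-i}))\ge U_i(\theta_i,M(s_i,s_{-i}))$ for all $\theta_i\in K_i$ and $s_{-i}\in S_{-i}$, and
2. at least one of these inequalities is strict.

The pure strategies that no $\sigma_i$ dominates form $\mathsf{UD}_i(K_i)$. We set $\mathsf{UD}(K)=\prod_i\mathsf{UD}_i(K_i)$.

## 3 The First Theorem

The first theorem says that a dominant-strategy mechanism cannot distinguish overlapping candidate sets.

**Definition 3.1.** A mechanism is *Knightian dominant-strategy-truthful (DST)* if, for each $i$, we have $S_i=\mathbb K_i$ and
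$$U_i(\theta_i,M(K_i,K_{-i}))\ge U_i(\theta_i,M(K_i',K_{-i}))$$
for all $K\in\mathbb K$, $K_i'\in\mathbb K_i$, and $\theta_i\in K_i$.

**Definition 3.2.** Two sets in $\mathbb K_i$ are *adjacent* if their intersection is spanning. They are *connected* if a finite sequence of successively adjacent sets in $\mathbb K_i$ joins them.

> **Theorem 1** ([4]). *Let $M$ be a possibly probabilistic Knightian DST mechanism, let $K\in\mathbb K$, and let $K_i'\in\mathbb K_i$ be connected to $K_i$. Then, for all $j\in[m]$,*
> $$M^{\mathsf A}_{i,j}(K_i,K_{-i})=M^{\mathsf A}_{i,j}(K_i',K_{-i})\quad\text{and}\quad M^{\mathsf P}_i(K_i,K_{-i})=M^{\mathsf P}_i(K_i',K_{-i}).$$

We prove Theorem 1 in Appendix A.

## 4 The Second Theorem

In the Vickrey mechanism [10], each player reports some $v_i\in\Theta_i$. The $nm$ bids $v_i(j)$ are ranked by value, with ties going to the lower player index and then to the lower copy index. Each of the top $m$ bids wins a copy. Player $i$ pays the sum of his opponents' $m$ highest bids minus the sum of their winning bids.

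> **Theorem 2** ([4]). *In the Vickrey mechanism, for every player $i$ and candidate set $K_i$,*
> $$\mathsf{UD}_i(K_i)=\{v_i\in\Theta_i : K_i^\perp(j)\le v_i(j)\le K_i^\top(j)\text{ for all }j\in[m]\}.$$

We prove Theorem 2 in Appendix B, and derive the welfare guarantee from it in Appendix C.

**Corollary 1** ([4]). *If $\delta\ge0$, $K\in\mathbb K^\delta$, $v\in\mathsf{UD}(K)$, and $\theta\in K$, then*
$$\mathrm{SW}(\theta,\mathsf{Vickrey}(v))\ge\mathrm{MSW}(\theta)-2\delta m.$$

## 5 The Third Theorem

The main theorem says that Corollary 1 is nearly the best possible. It assumes that each player may have either a high or a low candidate set, and that the two overlap. For $X\subseteq\mathbb R_{\ge0}$, write
$$K_i^X=\{\theta_i\in\Theta_i:\theta_i(j)\in X\text{ for all }j\in[m]\}.$$

**Definition 5.1.** A family $\mathbb K\subseteq\mathbb K^\delta$ is *$\varepsilon$-basic* if there are sets $V,W\subseteq\mathbb R_{\ge0}$ such that

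- (a) $\max V-\min V\le\delta$ and $\max W-\min W\le\delta$;
- (b) $|V\cap W|\ge2$ and $\max V-\min W\ge2\delta-\varepsilon/m$; and
- (c) $K_i^V,K_i^W\in\mathbb K_i$ for every player $i$.

> **Theorem 3** ([4]). *Let $\delta,\varepsilon>0$, let $\mathbb K\subseteq\mathbb K^\delta$ be $\varepsilon$-basic, and let $M$ be any finite, possibly probabilistic, mechanism. Then there are $K\in\mathbb K$, $\theta\in K$, and $s\in\mathsf{UD}(K)$ with*
> $$\mathbb E\big[\mathrm{SW}(\theta,M(s))\big]\le\mathrm{MSW}(\theta)-2\delta m(1-1/n)+\varepsilon.$$

We prove Theorem 3 in Appendix D, independently of Theorems 1 and 2.

# Appendix

## A Proof of Theorem 1

By transitivity of equality, we may assume that $K_i$ and $K_i'$ are adjacent. For $\theta_i\in K_i\cap K_i'$, Definition 3.1 applies in both directions and gives
$$U_i(\theta_i,M(K_i,K_{-i}))=U_i(\theta_i,M(K_i',K_{-i})).$$
Since $K_i\cap K_i'$ is spanning, Fact 2.1 gives the conclusion. ∎

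## B Proof of Theorem 2

We use the standard view of the Vickrey mechanism as $m$ take-it-or-leave-it offers. Fix the opponents' reports, and let $c_1\le\dots\le c_m$ be their top $m$ bids, listed from lowest rank to highest.

The $j$-th bid of player $i$ has $j-1$ of his own bids above it, so it wins exactly when it outranks $c_j$. If he wins $k$ copies, he pays $c_1+\dots+c_k$. Hence
$$U_i(\theta_i,\mathsf{Vickrey}(v_i,v_{-i}))=\sum_{j=1}^m(\theta_i(j)-c_j)\,\chi_j(v_i(j)),\tag{B.1}$$
where $\chi_j(x)$ is $0$ for $x<c_j$, is $1$ for $x>c_j$, and is set to $0$ or $1$ by the tie-breaking rule for $x=c_j$. Let $B$ be the set on the right-hand side of Theorem 2.

**Reports outside $B$ are dominated.** Given $v_i\notin B$, let $w(j)$ be the point of $[K_i^\perp(j),K_i^\top(j)]$ nearest to $v_i(j)$. This is the median of three non-increasing sequences, so $w\in\Theta_i$. Also, for every $\theta_i\in K_i$, the number $w(j)$ lies between $v_i(j)$ and $\theta_i(j)$.

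Switching from $v_i$ to $w$ can therefore only add a copy with $c_j\le w(j)\le\theta_i(j)$, or drop one with $c_j\ge w(j)\ge\theta_i(j)$. So no term of (B.1) decreases. Now pick $j$ with $w(j)\ne v_i(j)$, and let all opposing bids equal a number strictly between these two. Then the $j$-th term strictly increases.

**Reports in $B$ are undominated.** Let $v_i\in B$, and let $w$ be drawn from a mixed strategy $\sigma_i$. If $w=v_i$ almost surely, then $\sigma_i$ does not dominate $v_i$. Otherwise, let $j$ be the first index with $\Pr[w(j)\ne v_i(j)]>0$. Then there is a number $y>0$ such that either

- $y>v_i(j)$ and $\Pr[w(j)>y]>0$, in which case we choose $\theta_i\in K_i$ with $\theta_i(j)<y$; or
- $y<v_i(j)$ and $\Pr[w(j)<y]>0$, in which case we choose $\theta_i\in K_i$ with $\theta_i(j)>y$.

Such a $\theta_i$ exists because $v_i\in B$. Take $H>\max\{y,v_i(1),\theta_i(1)\}$. Let one opponent bid $H$ for $m-j$ copies and $y$ for the remaining $j$, and let the others bid $0$. Then $c_1=\dots=c_j=y$ and $c_{j+1}=\dots=c_m=H$.

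Compare the terms of (B.1) under $v_i$ and $w$. Those before the $j$-th agree almost surely. Those after it are zero under $v_i$ and at most zero under $w$. In both cases above, the $j$-th term has strictly smaller expectation under $w$. So $\sigma_i$ does not dominate $v_i$. ∎

## C Proof of Corollary 1

By Theorem 2, $|v_i(j)-\theta_i(j)|\le\delta$ for all $i$ and $j$. Hence $|\mathrm{SW}(v,A)-\mathrm{SW}(\theta,A)|\le\delta m$ for every allocation $A$. The Vickrey allocation maximizes $\mathrm{SW}(v,\cdot)$, so
$$\mathrm{SW}(\theta,\mathsf{Vickrey}(v))\ge\mathrm{MSW}(v)-\delta m\ge\mathrm{MSW}(\theta)-2\delta m.\qquad∎$$

## D Proof of Theorem 3

### D.1 A Common-Strategy Lemma

**Lemma D.1.** *Let $M$ be finite, and let $Z\subseteq\Theta_i$ be a finite spanning set. Then there is a pure strategy $s_i$ that belongs to $\mathsf{UD}_i(K_i)$ for every $K_i\supseteq Z$.*

*Proof.* Choose $s_i\in S_i$ maximizing
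$$\Phi(s_i)=\sum_{z\in Z}\ \sum_{s_{-i}\in S_{-i}}U_i(z,M(s_i,s_{-i})).$$
Suppose that $\sigma_i$ satisfies condition 1 of Definition 2.2 against $s_i$, for some $K_i\supseteq Z$. Then each term of $\Phi(\sigma_i)$ is at least the corresponding term of $\Phi(s_i)$. But $\Phi(\sigma_i)$ is an average of values of $\Phi$ at pure strategies, so $\Phi(\sigma_i)\le\Phi(s_i)$. Hence all corresponding terms are equal.

Thus, for each $s_{-i}$, the functions $U_i(\cdot,M(\sigma_i,s_{-i}))$ and $U_i(\cdot,M(s_i,s_{-i}))$ agree on $Z$. By Fact 2.1 they agree everywhere, so condition 2 fails. □

### D.2 From Lemma D.1 to Theorem 3

Take $V$ and $W$ from Definition 5.1, and pick $a>b$ in $V\cap W$. Let $Z=\{z_0,\dots,z_m\}$, where $z_t$ has its first $t$ coordinates equal to $a$ and the rest equal to $b$. Then $Z\subseteq K_i^V\cap K_i^W$ for every $i$. Moreover, $Z$ is spanning, because $z_t-z_{t-1}$ is $a-b$ times the $t$-th unit vector. So Lemma D.1 gives a profile $s$ with
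$$s_i\in\mathsf{UD}_i(K_i^V)\cap\mathsf{UD}_i(K_i^W)\quad\text{for every }i.$$

Under $M(s)$, some player $i$ receives $q\le m/n$ copies in expectation. Put $h=\max V$ and $\ell=\min W$, so that $h>\ell\ge0$. Give player $i$ the candidate set $K_i^V$ and the valuation $(h,\dots,h)$. Give each other player $k$ the candidate set $K_k^W$ and the valuation $(\ell,\dots,\ell)$. This defines $K\in\mathbb K$ and $\theta\in K$ with $s\in\mathsf{UD}(K)$.

The maximum social welfare is $mh$, and the expected social welfare is at most $qh+(m-q)\ell$. Therefore
$$\mathrm{MSW}(\theta)-\mathbb E\big[\mathrm{SW}(\theta,M(s))\big]\ \ge\ (m-q)(h-\ell)\ \ge\ (1-1/n)(2\delta m-\varepsilon).\tag{D.1}$$
The right-hand side is at least $2\delta m(1-1/n)-\varepsilon$. ∎

**Remark D.2.** For one good, Lemma D.1 shows that two candidate sets with two values in common share an undominated pure strategy in every finite mechanism. One common value does not suffice. Suppose that a player may either decline the good or buy it at price $2$. His only undominated strategy is to decline if $K_i=\{1,2\}$, and to buy if $K_i=\{2,3\}$.

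## E Infinite Mechanisms

This appendix is not needed for Theorem 3. Footnote 13 of [4] notes that the theorem extends to bounded mechanisms satisfying compactness and equicontinuity conditions. Our argument covers that case too.

Call $M$ *bounded* if, for every $i$ and $K_i\in\mathbb K_i$, each pure strategy outside $\mathsf{UD}_i(K_i)$ is dominated by a mixture of strategies in $\mathsf{UD}_i(K_i)$. We keep the notation of Appendix D.2.

**Proposition E.1.** *In Theorem 3, finiteness may be replaced by either of the following conditions.*

- *(i) $\mathsf{UD}_i(Z)\ne\varnothing$ for every $i$.*
- *(ii) $M$ is bounded, every $S_i$ is compact, and every family $\{M^{\mathsf A}_{i,j}(s_i,\cdot)\}_{s_i\in S_i}$ is equicontinuous.*

*Proof.* (i) Let $s_i\in\mathsf{UD}_i(Z)$ and $K_i\supseteq Z$. A strategy satisfying condition 1 against $s_i$ on $K_i$ must tie with $s_i$ on $Z$, and hence everywhere by Fact 2.1. So $s_i\in\mathsf{UD}_i(K_i)$, and Appendix D.2 applies unchanged.

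(ii) Let $q_i(s)$ be the expected number of copies of player $i$, and put $\eta=\varepsilon/(6n(h-\ell))$. Compactness and equicontinuity give a finite set $F_i\subseteq S_{-i}$ such that each $s_{-i}$ has some $f\in F_i$ with
$$|q_i(r,s_{-i})-q_i(r,f)|\le\eta\quad\text{for all }r\in S_i.$$
Define $\Phi$ as in Lemma D.1, but summing over $Z\times F_i$. It is bounded above because prices are non-negative. Choose $s_i$ with $\Phi(s_i)\ge\sup\Phi-(a-b)\eta$.

By boundedness, there are mixtures $\sigma_i$ over $\mathsf{UD}_i(K_i^V)$ and $\tau_i$ over $\mathsf{UD}_i(K_i^W)$ that satisfy condition 1 against $s_i$ on $Z$. For either mixture $\rho$, every term of $\Phi(\rho)-\Phi(s_i)$ lies in $[0,(a-b)\eta]$. The terms at $(z_m,f)$ and $(z_0,f)$ differ by $(a-b)(q_i(\rho,f)-q_i(s_i,f))$. Hence $|q_i(\rho,\cdot)-q_i(s_i,\cdot)|$ is at most $\eta$ on $F_i$, and at most $3\eta$ on all of $S_{-i}$.

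Choose $i$ with $q_i(\tau)\le m/n$, and define $K$ and $\theta$ as in Appendix D.2. Then $q_i(\sigma_i,\tau_{-i})\le m/n+6\eta$, so some pure profile in $\mathsf{UD}(K)$ satisfies the same bound. This lowers the right-hand side of (D.1) by $6\eta(h-\ell)=\varepsilon/n$, leaving exactly $2\delta m(1-1/n)-\varepsilon$. □

By Theorem 2, condition (i) holds for the Vickrey mechanism itself, with no discretization of the bids.

## F The Proof of Chiesa, Micali, and Zhu

**Their Argument.** Lemma E.1 of [4] considers two candidate sets that both contain the $m+1$ valuations $(x_1,\dots,x_t,y_{t+1},\dots,y_m)$, where $x_j>y_j$ for all $j$. It produces a mixture of undominated strategies for each set, such that the two mixtures have nearly equal allocation probabilities.

Its proof first shows, by successive elimination, that undominated strategies exist (Appendix F of [4]). It sets aside the case in which the two candidate sets share one. In the remaining case it builds an infinite alternating chain of dominating mixtures, proves that their utilities converge uniformly, and converts closeness of utilities into closeness of allocations. The deduction of Theorem 3 then extracts a pure profile and absorbs the accumulated error.

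**The Difference.** Those $m+1$ valuations form a spanning set. Lemma D.1 therefore shows that the remaining case never occurs: the two candidate sets always share an undominated pure strategy. The lemma of [4] follows with error zero, and none of the steps above is needed.
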